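\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\artanh}{artanh}

\title[Kontsevich's conjectures on odd potentials]{Kontsevich's conjectures on odd potentials and a ribbon graph formula for the Br\'ezin--Gross--Witten tau-function}
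\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich conjectured in 1992 that his matrix integral remains a KdV tau-function when the cubic potential is replaced by an arbitrary odd one, and that it is also a KdV tau-function of the coefficients of the potential. We determine exactly when these statements hold. The first one is true for the potentials $v_1\xi+v_3\xi^3$ and $\artanh(c\xi)$, and false for all others. The second one is true if and only if all times except the first one vanish. The exceptional potential $\artanh(\xi/2)$ gives the Br\'ezin--Gross--Witten tau-function, and this leads to a ribbon graph formula for the intersection numbers of Norbury's class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a diagonal matrix with positive entries $\lambda_1,\dots,\lambda_N$. We write $\langle\,\cdot\,\rangle$ for the average over Hermitian $N\times N$ matrices $X$ with respect to the probability measure proportional to $\exp(-\frac12\tr\Lambda X^2)\,dX$. For an odd power series $V(\xi)=v_1\xi+v_3\xi^3+v_5\xi^5+\cdots$ with complex coefficients, the formal integral
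\[
Z_V\coloneqq\big\langle \exp\tr V(X)\big\rangle
\]
is a power series, independent of $N$, in the variables
\[
T_k\coloneqq \frac{p_k}{k},\qquad p_k\coloneqq\tr\Lambda^{-k},\qquad k=1,3,5,\dots.
\]
Kontsevich~\cite{Kon} proved the Witten conjecture~\cite{Wit} by showing that for $V=v_3\xi^3$ this series generates the intersection numbers of psi-classes on $\Mgn$ and is a tau-function of the Korteweg--de Vries (KdV) hierarchy. For a general odd potential, which he writes as
\begin{equation}\label{eq:s}
V(\xi)=\sqrt{-1}\,\sum_{j\geq0}\Big(-\frac12\Big)^j s_j\,\frac{\xi^{2j+1}}{2j+1},
\end{equation}
it generates the integrals of psi-classes over the cycles formed by ribbon graphs with prescribed odd valencies. In~\cite[Section 3]{Kon} he proposed three conjectures:
\begin{itemize}
\item[(K1)] For every $V$, the series $Z_V$ is a KdV tau-function of the times $T_k$.
\item[(K2)] For all values of the $T_k$, the series $Z_V$ is a KdV tau-function of the times $s_j/(2j+1)$.
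\item[(K3)] The average of any KdV tau-function, regarded as a function of the matrix $X$, is again a KdV tau-function.
\end{itemize}

A good deal has been learned about $Z_V$ since then. Di Francesco, Itzykson, and Zuber~\cite{DIZ} computed the averages of all polynomials in the odd traces of $X$, and J\'ozefiak~\cite{Joz} recognized Schur's $Q$-functions in their answer, see also~\cite{MM}. Igusa~\cite{Igu} and Mondello~\cite{Mon} expressed the ribbon graph cycles in terms of kappa-classes. The result closest to (K1) is due to Borot and Wulkenhaar~\cite{BW}, who proved that the Kontsevich integral with an arbitrary potential has a Pfaffian structure and is governed by the BKP hierarchy. By a theorem of Alexandrov~\cite{Ale1}, the KdV tau-functions form a special class of BKP tau-functions, so the Pfaffian structure is a necessary condition for (K1). It does not say for which potentials (K1) is true.

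In this paper we settle all three conjectures. They are false in general, and we find the exact domains of validity of (K1) and (K2). A single counterexample takes only a computation in low degree (Remark~\ref{rem:quintic}), which may well have been noticed before. Our main result is the classification, and its outcome is that (K1) has exactly one family of solutions besides the cubic polynomials:
\[
V(\xi)=\artanh(c\xi),\qquad\text{that is,}\qquad \exp\tr V(X)=\det\Big(\frac{1+cX}{1-cX}\Big)^{1/2}.
\]
For $c=1/2$ the integral equals the Br\'ezin--Gross--Witten (BGW) tau-function. Thus (K1) singles out the two basic KdV tau-functions of the intersection theory of $\Mgn$, the one for the fundamental class and the one for Norbury's class $\Theta_{g,n}$~\cite{Nor,CGG}.

The proof of the classification has three steps:
\begin{enumerate}
\item We use the Pfaffian structure to show that (K1) holds for $V$ if and only if an explicit antisymmetric series $E(\xi,\eta)$ has rank two.
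\item We prove that $E$ has finite rank if and only if $V'$ is a rational function.
\item We compute the rank for polynomial potentials, and we show that in rank two a single pole of $V'$ determines $V$.
\end{enumerate}
The first step is a combination of known identities. The second one is the heart of the argument: it replaces an infinite system of polynomial equations on $v_1,v_3,\dots$ by one relation in a tensor product of two fields.

Let us also comment on the formula for the BGW tau-function. This function is usually presented as an integral over the unitary group, or as a generalized Kontsevich integral with a singular potential~\cite{MMS}. Its expansion in $Q$-functions was established in~\cite{Ale2,LY}; together with~\cite{DIZ} that expansion offers another route to our formula, which we do not use. The advantage of the potential $\artanh$ is that all vertices of odd valency get the same weight. As a result, the intersection numbers of $\Theta_{g,n}$ are given by a sum with positive terms over all ribbon graphs with odd valencies, $n$ faces, and $2g-2+n$ edges (Corollary~\ref{cor:theta}).

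\subsection{Organization of the paper}
Section~\ref{sec:statements} contains the definitions, the results that we quote, and the main theorems. The three steps above are carried out in Sections~\ref{sec:reduction}, \ref{sec:finite}, and~\ref{sec:two}, and the last of these also treats the BGW tau-function. Section~\ref{sec:second} deals with (K2).

\section{Tau-functions and Gaussian averages}\label{sec:statements}

Throughout the paper the double factorial is extended to all odd integers by the rule $(2i+1)!!=(2i+1)(2i-1)!!$. In particular, $(-1)!!=1$ and $(-3)!!=-1$.

\subsection{Tau-functions}
We use the standard description of tau-functions by points of the Sato Grassmannian, see~\cite{SW} and~\cite[Section 4]{Kon}. A series $\tau\in\C[[T_1,T_2,T_3,\dots]]$ with constant term $1$ is a \emph{KP tau-function} if there are series $\varphi_k(z)\in z^{k-1}+z^{k-2}\C[[z^{-1}]]$, $k\geq1$, such that
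\begin{equation}\label{eq:tau}
\tau\Big|_{T_k=\frac1k\sum_{i=1}^Nz_i^{-k}}=\frac{\det\big(\varphi_k(z_i)\big)_{i,k=1}^N}{\det\big(z_i^{k-1}\big)_{i,k=1}^N}
\end{equation}
for all $N$, or, equivalently, for all even $N$. It is a \emph{KdV tau-function} if, in addition, it does not depend on the even times. In this case $u\coloneqq2\partial_{T_1}^2\log\tau$ satisfies the equations $\partial_{T_k}u=\partial_{T_1}H_k[u]$ of the KdV hierarchy, where $H_k[u]$ is a polynomial with constant coefficients in $u$ and its $T_1$-derivatives. The first non-trivial equation is
\begin{equation}\label{eq:kdv}
4\,\partial_{T_3}u=\partial_{T_1}^3u+6u\,\partial_{T_1}u .
\end{equation}
The rescalings $T_k\mapsto c^kT_k$ preserve the set of KdV tau-functions. In particular, the overall sign of the times, which is opposite to ours in~\cite{Kon}, plays no role.

Let
\[
\mathcal I_\nu(z)\coloneqq\sum_{j\geq0}\frac{1}{j!\,(8z)^j}\prod_{i=1}^j\big((2i-1)^2-4\nu^2\big)
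\]
be the asymptotic series of $\sqrt{2\pi z}\,e^{-z}I_\nu(z)$, where $I_\nu$ is the modified Bessel function. The BGW tau-function $\tau^{\mathsf{BGW}}$ is given by Equation~\eqref{eq:tau} with $\varphi_k=z^{k-1}\mathcal I_{k-1}$, see~\cite{MMS}. In view of the recurrence $z\mathcal I_{\nu+1}=z\mathcal I_{\nu-1}-2\nu\mathcal I_\nu$, column operations show that it is also given by
\begin{equation}\label{eq:bgw}
\varphi_1=\mathcal I_0,\qquad\varphi_2=z\,\mathcal I_1,\qquad\varphi_{k+2}=z^2\varphi_k .
\end{equation}
Norbury~\cite{Nor} defined classes $\Theta_{g,n}\in H^{2(2g-2+n)}(\Mgn)$ and conjectured the following statement. We need it only for Corollary~\ref{cor:theta}.

\begin{theorem}[Chidambaram, Garcia-Failde, Giacchetto~\cite{CGG}]\label{thm:cgg}
Put $t_d\coloneqq(2d+1)!!\,T_{2d+1}$. Then
\[
\log\tau^{\mathsf{BGW}}=\sum_{g,n\geq1}\frac1{n!}\sum_{d_1+\dots+d_n=g-1}\int_{\Mgn}\Theta_{g,n}\prod_{i=1}^n\psi_i^{d_i}t_{d_i}=\frac{t_0}8+\frac{t_0^2}{16}+\frac{t_0^3}{24}+\frac{3t_1}{128}+\cdots.
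\]
\end{theorem}

\subsection{Formula of Di Francesco, Itzykson, and Zuber}
For a strict partition $\mu$, let $P_\mu=2^{-\ell(\mu)}Q_\mu$ be Schur's $P$-function, see~\cite[Section III.8]{Mac}. These functions form a basis of the ring generated by the odd power sums. We evaluate them on the eigenvalues of a matrix.

\begin{theorem}[\cite{DIZ,Joz}]\label{thm:diz}
If $\mu$ has an odd part, then $\langle P_\mu(X)\rangle=0$. For the partition $2\mu=(2\mu_1,2\mu_2,\dots)$ we have
\[
\langle P_{2\mu}(X)\rangle=P_\mu(\Lambda^{-1})\prod_i(2\mu_i-1)!!.
\]
\end{theorem}

In particular, the average of a product of odd traces of total degree $2e$ is a polynomial of degree $e$ in $p_1,p_3,\dots$, where $\deg p_k=k$. So the coefficient in $Z_V$ of a monomial in either of the two sets of variables $(T_k)$ and $(v_k)$ is a polynomial in the other set, and either set can be specialized to arbitrary complex numbers.

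\subsection{Main theorems}

\begin{theorem}\label{thm:main}
The series $Z_V$ is a KdV tau-function of $T_1,T_3,\dots$ if and only if
\[
V(\xi)=v_1\xi+v_3\xi^3\qquad\text{or}\qquad V(\xi)=\artanh(c\xi)
\]
for some $v_1,v_3,c\in\C$. Moreover, $Z_{\artanh(\xi/2)}=\tau^{\mathsf{BGW}}$.
\end{theorem}

In the coordinates of Equation~\eqref{eq:s} the two families are $s_2=s_3=\dots=0$ and $s_j=2^js_0^{2j+1}$, $j\geq0$.

\begin{theorem}\label{thm:second}
Fix complex values of $T_1,T_3,\dots$. The series $Z_V$ is a KdV tau-function of the times $s_j/(2j+1)$ if and only if $T_3=T_5=\dots=0$.
\end{theorem}

The function $\exp(\sum_kkv_kT_k)$ is the KdV tau-function with $\varphi_k=z^{k-1}e^{V(1/z)}$, and at $T_k=\tr X^k/k$ it becomes $\exp\tr V(X)$. Therefore (K3) implies (K1), and we obtain:

\begin{corollary}
The conjectures \textup{(K1)}, \textup{(K2)}, and \textup{(K3)} are false.
\end{corollary}

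The last assertion of Theorem~\ref{thm:main} gives an analogue of Kontsevich's main identity for the class $\Theta_{g,n}$.

\begin{corollary}\label{cor:theta}
For $g,n\geq1$ we have:
\begin{equation}\label{eq:theta}
\sum_{d_1+\dots+d_n=g-1}\int_{\Mgn}\Theta_{g,n}\prod_{i=1}^n\psi_i^{d_i}\,\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}}
=\frac1{2^{2g-2+n}}\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{e}\frac1{\lambda_{e'}+\lambda_{e''}} .
\end{equation}
Here $\Gamma$ runs over the connected ribbon graphs of arbitrary genus with $n$ numbered faces, $2g-2+n$ edges, and all vertices of odd valency \textup{(}valency one is allowed\textup{)}. The product is over the edges of $\Gamma$, and $e',e''$ are the numbers of the faces on the two sides of $e$.
\end{corollary}

\begin{remark}\label{rem:quintic}
The failure of (K1) does not depend on the precise definition of a tau-function. Let $V=\xi^5$. For $\Lambda=1$ the $945$ gluings of two pentagons give $\langle(\tr X^5)^2\rangle=180N^5+600N^3+165N$. Hence in general this average equals $180p_1^5+600p_1^2p_3+165p_5$, and $u=3600\,(T_1^3+T_3)$ up to terms of higher degree. At the origin the two sides of Equation~\eqref{eq:kdv} are $14400$ and $21600$.
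\end{remark}

\section{Reduction to a kernel in two variables}\label{sec:reduction}

The \emph{rank} of a Laurent series in two variables is the rank of the matrix of its coefficients. The series of finite rank are the elements of the algebraic tensor product $\C((\xi))\otimes\C((\eta))$. We write $f\wedge h$ for the series $f(\xi)h(\eta)-h(\xi)f(\eta)$, and $\ev f$ for the even part of $f$.

Put $q\coloneqq e^V$ and $U\coloneqq V'$. Thus $q(\xi)q(-\xi)=1$ and $U$ is even. Define the antisymmetric series
\begin{equation}\label{eq:R}
R(\xi,\eta)\coloneqq\frac{\xi-\eta}{\xi+\eta}\left(\frac{U(\xi)}\xi+\frac{U(\eta)}\eta\right)+\frac1{\xi^2}-\frac1{\eta^2}
=2\,\frac{U(\xi)-U(\eta)}{\xi+\eta}+\Big(\frac1{\xi^2}-\frac{U(\xi)}\xi\Big)\wedge1 ,
\end{equation}
and let $E(\xi,\eta)$ be the part of $R(\xi,\eta)q(\xi)q(\eta)$ that is even in each of the two variables.

\begin{proposition}\label{prop:reduction}
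The series $Z_V$ is a KdV tau-function if and only if $\rk E=2$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:reduction}}
Denote by $Z_V(x_1,\dots,x_N)$ the specialization of $Z_V$ at $p_k=\sum_ix_i^k$, and let
\[
B(x,y)\coloneqq(x-y)\,Z_V(x,y).
\]
We show that $B$ determines $Z_V$, that $Z_V$ is a KdV tau-function if and only if $\rk B=2$, and that $\rk B=\rk E$.

\subsubsection{Pfaffian structure}
Let $A(x,y)=\sum_{i,j\geq0}A_{ij}x^iy^j$ be an antisymmetric series. For a strict partition $\mu$, completed by a zero part if its length is odd, put $A_\mu\coloneqq\Pf(A_{\mu_i\mu_j})$.

\begin{lemma}\label{lem:sum}
For even $N$ we have:
\[
\sum_\mu A_\mu P_\mu(x_1,\dots,x_N)=\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}\cdot\Pf\left(\frac{x_i-x_j}{x_i+x_j}+A(x_i,x_j)\right)_{i,j=1}^N .
\]
\end{lemma}

We apply this lemma first to
\[
K(\xi,\eta)\coloneqq\frac{\xi-\eta}{\xi+\eta}\,\big(q(\xi)q(\eta)-1\big),
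\]
which is a power series because $q(\xi)q(-\xi)=1$. Schur's identity $\Pf\big(\frac{x_i-x_j}{x_i+x_j}\big)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}$ then gives $\exp\tr V(X)=\sum_\mu K_\mu P_\mu(X)$. Define a linear map $\G\colon\C((\xi))\to\C((x))$ termwise by
\[
\G(\xi^{2i})\coloneqq(2i-1)!!\,x^i,\qquad\G(\xi^{2i+1})\coloneqq0,\qquad i\in\mathbb Z .
\]
On power series it is the one-dimensional Gaussian average with variance $x$. By Theorem~\ref{thm:diz}, we have $Z_V=\sum_\mu A_\mu P_\mu$ with $A\coloneqq(\G\otimes\G)K$. Now we apply Lemma~\ref{lem:sum} to this $A$. For $N=2$ it gives
\begin{equation}\label{eq:BA}
B(x,y)=x-y+(x+y)A(x,y),
\end{equation}
and so for every even $N$ it takes the form (cf.~\cite{BW})
\begin{equation}\label{eq:pf}
Z_V(x_1,\dots,x_N)=\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}\cdot\Pf\left(\frac{B(x_i,x_j)}{x_i+x_j}\right)_{i,j=1}^N .
\end{equation}

\subsubsection{Pfaffians versus determinants}
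Assume that $Z_V$ is a KdV tau-function. Then Equation~\eqref{eq:tau} for $N=2$ says that $B=f_1\wedge f_2$, where $f_k(x)=x\varphi_k(1/x)$. Hence $\rk B=2$.

Conversely, assume that $\rk B=2$. Since $B$ is antisymmetric and its linear part is $x-y$, we can write $B=f_1\wedge f_2$ with $f_1=x+O(x^2)$ and $f_2=1+O(x)$.

\begin{lemma}\label{lem:pfdet}
For even $N$ and any $f_1,f_2$ we have, with a sign that depends only on $N$:
\[
\prod_{i<j}(x_i+x_j)\cdot\Pf\left(\frac{f_1(x_i)f_2(x_j)-f_2(x_i)f_1(x_j)}{x_i+x_j}\right)
=\pm\det\Big(x_i^{2k}f_1(x_i)\ \Big|\ x_i^{2k}f_2(x_i)\Big)_{\substack{1\leq i\leq N\\0\leq k<N/2}} .
\]
\end{lemma}

Substitute this into Equation~\eqref{eq:pf}, put $x_i=1/z_i$, and multiply the $i$-th row by $z_i^{N-1}$, both in this determinant and in the Vandermonde determinant in the denominator. Up to a sign, we obtain Equation~\eqref{eq:tau} with
\begin{equation}\label{eq:basis}
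\varphi_1(z)=zf_1(1/z),\qquad\varphi_2(z)=zf_2(1/z),\qquad\varphi_{k+2}=z^2\varphi_k .
\end{equation}
The sign is correct, since both sides have constant term $1$. As $Z_V$ depends only on the odd times, it is a KdV tau-function.

\subsubsection{Comparison of the kernels}
The definition of $\G$ implies that $x^{-1}\G(f)=\G\big(\partial_\xi(f/\xi)\big)$. Consider the operator $\mathcal D\coloneqq\partial_\xi\circ\xi^{-1}+\partial_\eta\circ\eta^{-1}$. From
\[
\Big(\frac1\xi\partial_\xi+\frac1\eta\partial_\eta\Big)\frac{\xi-\eta}{\xi+\eta}=-\frac2{\xi\eta}\cdot\frac{\xi-\eta}{\xi+\eta}
\]
we get $\mathcal D\big(\frac{\xi-\eta}{\xi+\eta}\big)=\xi^{-2}-\eta^{-2}$, and therefore
\[
\mathcal DK=R(\xi,\eta)q(\xi)q(\eta)-\big(\xi^{-2}-\eta^{-2}\big).
\]
Apply $\G\otimes\G$ to this equality. The left hand side becomes $(x^{-1}+y^{-1})A$, and $\xi^{-2}-\eta^{-2}$ becomes $y^{-1}-x^{-1}$. By Equation~\eqref{eq:BA},
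\begin{equation}\label{eq:BE}
B(x,y)=xy\,(\G\otimes\G)E .
\end{equation}
The map $\G$ multiplies the coefficients of an even series by non-zero numbers. Hence $\rk B=\rk E$, and Proposition~\ref{prop:reduction} follows. Note also that $B\neq0$, so we always have $\rk E\geq2$.

\subsection{Technical lemmas}
Both lemmas are known, and we include the short derivations in order to fix the normalizations. Lemma~\ref{lem:pfdet} goes back to~\cite{Sun,Oka}; it is the form that the inclusion of KdV into BKP~\cite{Ale1} takes in the variables $x_i$.

\subsubsection{Proof of Lemma~\ref{lem:sum}}
Let $M\coloneqq\big(\frac{x_i-x_j}{x_i+x_j}\big)$. Expand the Pfaffian of a sum of two matrices, and use the minor summation formula for the principal minors of $(A(x_i,x_j))$. We obtain
\[
\Pf\big(M_{ij}+A(x_i,x_j)\big)=\sum_\mu A_\mu\sum_I\varepsilon(I)\det\big(x_i^{\mu_j}\big)_{i\in I}\,\Pf(M_{I^c}).
\]
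Here $I$ runs over the subsets of $\{1,\dots,N\}$ whose size is the length of the completed partition $\mu$, and $\varepsilon(I)$ is the sign of the shuffle $(I,I^c)$. By Nimmo's formula~\cite{Nim}, the inner sum is $P_\mu(x_1,\dots,x_N)\Pf(M)$. It remains to apply Schur's identity.

\subsubsection{Proof of Lemma~\ref{lem:pfdet}}
Regard the values $f_1(x_i),f_2(x_i)$ as independent variables. Both sides are linear in each pair $(f_1(x_i),f_2(x_i))$. Consider the coefficient of $\prod_{i\in I}f_1(x_i)\prod_{j\in J}f_2(x_j)$, where $I\sqcup J=\{1,\dots,N\}$. It vanishes on both sides unless $|I|=|J|$. If $|I|=|J|$, then by the Cauchy determinant formula the coefficient on the left is
\[
\pm\prod_{i<j}(x_i+x_j)\cdot\det\Big(\frac1{x_i+x_j}\Big)_{i\in I,\,j\in J}
=\pm\prod_{\substack{i<i'\\ i,i'\in I}}(x_i^2-x_{i'}^2)\prod_{\substack{j<j'\\ j,j'\in J}}(x_j^2-x_{j'}^2).
\]
Up to a sign, this is the coefficient on the right. Both sides are antisymmetric under permutations of the indices, so the relative sign does not depend on $I$.

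\section{Kernels of finite rank}\label{sec:finite}

\begin{proposition}\label{prop:finite}
The rank of $E$ is finite if and only if $U=V'$ is a rational function. In this case $R\in\C(\xi)\otimes\C(\eta)$.
\end{proposition}

The proof rests on the following observation.

\begin{lemma}\label{lem:tensor}
Let $k\subset L$ be fields of characteristic zero, and let $U,Y\in L$. If
\[
(U\otimes1-1\otimes U)(Y\otimes1-1\otimes Y)=0\quad\text{in }L\otimes_kL,
\]
then $U\in k$ or $Y\in k$.
\end{lemma}

\begin{proof}
Assume that $U\notin k$, and choose a $k$-linear map $\ell\colon L\to k$ with $\ell(1)=0$ and $\ell(U)=1$. The hypothesis reads $UY\otimes1-U\otimes Y-Y\otimes U+1\otimes UY=0$. Applying $\ell$ to the second factor, we get
\[
Y=\ell(UY)-\ell(Y)\,U .
\]
Applying $\ell$ once more, we get $\ell(Y)=-\ell(Y)$. Thus $\ell(Y)=0$ and $Y=\ell(UY)\in k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
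If $U$ is rational, write it as a ratio of two even polynomials $\alpha/\beta$. Then $(U(\xi)-U(\eta))/(\xi+\eta)$ is a polynomial divided by $\beta(\xi)\beta(\eta)$. By Equation~\eqref{eq:R} we have $R\in\C(\xi)\otimes\C(\eta)$, and so $E$ has finite rank.

For the converse, put $Y(\xi)\coloneqq\xi\tanh V(\xi)$. By Equation~\eqref{eq:R}, modulo series of finite rank we have
\[
R\equiv2(\xi-\eta)\,\frac{U(\xi)-U(\eta)}{\xi^2-\eta^2}.
\]
The fraction is even in both variables. The part of $(\xi-\eta)q(\xi)q(\eta)$ that is even in both variables is $\cosh V(\xi)\cosh V(\eta)\,(Y(\xi)-Y(\eta))$. Therefore, modulo series of finite rank,
\[
E\equiv2\cosh V(\xi)\cosh V(\eta)\,\frac{\big(U(\xi)-U(\eta)\big)\big(Y(\xi)-Y(\eta)\big)}{\xi^2-\eta^2}.
\]
Assume that $E$ has finite rank. Since $\cosh V$ is invertible, the last fraction has finite rank as well. It is thus an element $F$ of $L\otimes_\C L$, where $L\coloneqq\C((\xi^2))$, and in this ring
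\[
(U\otimes1-1\otimes U)(Y\otimes1-1\otimes Y)=(\xi^2\otimes1-1\otimes\xi^2)\,F .
\]
The right hand side vanishes in $L\otimes_kL$, where $k\coloneqq\C(\xi^2)$. By Lemma~\ref{lem:tensor}, either $U$ or $Y$ is rational. In the latter case $q^2=(\xi+Y)/(\xi-Y)$ is rational, and so is its logarithmic derivative $2U$.
\end{proof}

For polynomial potentials the rank can be computed exactly.

\begin{proposition}\label{prop:polynomial}
If $V$ is a polynomial of degree $2m+1\geq3$, then $\rk E=2m$. If $V=v_1\xi$, then $\rk E=2$.
\end{proposition}

\begin{proof}
By Equation~\eqref{eq:R} we have $R=R_0+(\xi^{-2}-v_1\xi^{-1})\wedge1$, where
\[
R_0\coloneqq\sum_{j\geq1}(2j+1)v_{2j+1}\,(\xi-\eta)\,\frac{\xi^{2j-1}+\eta^{2j-1}}{\xi+\eta}.
\]
If $V=v_1\xi$, then $2\leq\rk E\leq\rk R=2$.

Let $\deg V=2m+1\geq3$. Then $R_0$ is a polynomial of degree $2m-1$, and every monomial of degree $2m-1$ occurs in it with a non-zero coefficient. So the matrix of $R_0$ in the basis $1,\xi,\dots,\xi^{2m-1}$ is anti-triangular and invertible. After adding $\xi^{-2}-v_1\xi^{-1}$ to this basis, we represent $R$ by an antisymmetric matrix of size $2m+1$ that contains the matrix of $R_0$. Hence $\rk R=2m$.

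The series $q^2$ is not rational, because its logarithmic derivative is a non-zero polynomial. If $\ev(rq)=0$ for some $r\in\C(\xi)$, then $r(\xi)q(\xi)^2=-r(-\xi)$, and so $r=0$. Thus the map $r\mapsto\ev(rq)$ is injective on $\C(\xi)$. Since $E$ is obtained from $R$ by applying this map to both tensor factors, $\rk E=\rk R$.
\end{proof}

\section{Kernels of rank two}\label{sec:two}

By Propositions~\ref{prop:reduction} and~\ref{prop:polynomial}, a polynomial potential satisfies (K1) if and only if its degree is at most three. By Propositions~\ref{prop:reduction} and~\ref{prop:finite}, for any other potential that satisfies (K1) the derivative is a rational function with a pole in $\C$. Theorem~\ref{thm:main} is therefore a consequence of the next statement.

\begin{proposition}\label{prop:pole}
\textup{(1)} Assume that $\rk E=2$ and that $U$ is a rational function with a pole in $\C$. Then $V(\xi)=\artanh(\xi/a)$ for some $a\neq0$.

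\textup{(2)} For $V=\artanh(c\xi)$ the series $Z_V$ is a KdV tau-function, and for $c=1/2$ it equals $\tau^{\mathsf{BGW}}$.
\end{proposition}

\subsection{A pole determines the potential}
Here we prove the first part of the proposition.

\subsubsection{The space of rows}
Let $\mathcal R\subset\C((\eta))$ be the span of the coefficients of the powers of $\xi$ in $E$. By assumption, $\dim\mathcal R=2$. Equation~\eqref{eq:R} shows that the coefficient of $\xi^{-2}$ is $\ev q=1+O(\eta^2)$. By antisymmetry, the coefficient of $\xi^0$ is $-\eta^{-2}+O(1)$. These two series form a basis of $\mathcal R$, and hence
\begin{equation}\label{eq:rows}
\mathcal R\cap\C[[\eta]]=\C\cdot\ev q .
\end{equation}

Using Proposition~\ref{prop:finite}, write $R=\sum_ir_i(\xi)\tilde r_i(\eta)$, a finite sum with rational $r_i$ and $\tilde r_i$, and put
\[
\mathbf r(\xi)\coloneqq\sum_ir_i(\xi)\cdot\ev(\tilde r_iq).
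\]
This is a rational function of $\xi$ with values in a finite-dimensional subspace of $\C((\eta))$, and $2E=q(\xi)\mathbf r(\xi)+q(-\xi)\mathbf r(-\xi)$. Let $\bar{\mathbf r}$ be the same function with its values reduced modulo $\mathcal R$. The series $E$ vanishes after this reduction, so
\begin{equation}\label{eq:reflection}
q(\xi)^2\,\bar{\mathbf r}(\xi)=-\bar{\mathbf r}(-\xi).
\end{equation}

\subsubsection{The leading coefficient at a pole}
Let $a$ be a pole of $U$, of order $m$. Then $a\neq0$, and $-a$ is a pole of the same order. By Equation~\eqref{eq:R}, the function $\mathbf r$ has a pole of order at most $m$ at $\xi=a$, and the coefficient of $(\xi-a)^{-m}$ is a non-zero constant times
\[
h_a\coloneqq\ev\Big(\frac{a-\eta}{a+\eta}\,q(\eta)\Big).
\]

We claim that $h_a\in\mathcal R$, possibly after replacing $a$ by $-a$. This is clear if $\bar{\mathbf r}=0$. If $\bar{\mathbf r}\neq0$, then Equation~\eqref{eq:reflection} shows that $q^2$ is rational. In this case the poles of $2U=(q^2)'/q^2$ are simple, and they are the zeros and poles of $q^2$. Since $q(-\xi)^2=q(\xi)^{-2}$, we can choose the sign of $a$ so that $a$ is a pole of $q^2$. The right hand side of Equation~\eqref{eq:reflection} has at most a simple pole at $a$, so $\bar{\mathbf r}$ is regular at $a$. This again means that $h_a\in\mathcal R$.

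\subsubsection{Conclusion of the argument}
The series $h_a$ is a power series with constant term $1$. By Equation~\eqref{eq:rows}, $h_a=\ev q$, that is,
\[
\ev\Big(\frac{\eta\,q(\eta)}{a+\eta}\Big)=0 .
\]
So $q(\eta)/(a+\eta)$ is even. Together with $q(-\eta)=1/q(\eta)$, this gives $q(\eta)^2=(a+\eta)/(a-\eta)$, which is the same as $V(\eta)=\artanh(\eta/a)$.

\subsection{The exceptional potential}
Here we prove the second part of Proposition~\ref{prop:pole}. The passage from $V(\xi)$ to $V(c\xi)$ acts on $Z_V$ by $T_k\mapsto c^{2k}T_k$, so we begin with $c=1$. Then
\[
q=\frac{1+\xi}{(1-\xi^2)^{1/2}},\qquad\frac{U}\xi=\frac1\xi+\frac\xi{1-\xi^2}.
\]
The identities
\[
\frac\xi{1-\xi^2}+\frac\eta{1-\eta^2}=\frac{(\xi+\eta)(1-\xi\eta)}{(1-\xi^2)(1-\eta^2)},\qquad(\xi-\eta)(1-\xi\eta)=\xi(1+\eta^2)-\eta(1+\xi^2)
\]
show that
\[
R=\frac\xi{1-\xi^2}\wedge\frac{1+\xi^2}{1-\xi^2}+\frac{1-\xi}{\xi^2}\wedge1 .
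\]
This kernel has rank four, but the rank drops when we multiply by $q(\xi)q(\eta)$ and take the even parts:
\[
(1-\xi^2)^{3/2}(1-\eta^2)^{3/2}\,E=\xi^2\wedge(1+\xi^2)+(\xi^{-2}-2+\xi^2)\wedge(1-\xi^2)=\xi^{-2}\wedge(1-\xi^2).
\]
Thus
\[
E=\frac1{\xi^2(1-\xi^2)^{3/2}}\wedge\frac1{(1-\xi^2)^{1/2}}
=\bigg(\sum_{j\geq0}\frac{(2j+1)!!}{2^jj!}\,\xi^{2j-2}\bigg)\wedge\bigg(\sum_{j\geq0}\frac{(2j-1)!!}{2^jj!}\,\xi^{2j}\bigg)
\]
has rank two, and $Z_V$ is a KdV tau-function. By Equation~\eqref{eq:BE}, $B=f_1\wedge f_2$ with
\[
f_1=\sum_{j\geq0}\frac{\big((2j-1)!!\big)^2}{2^jj!}\,x^{j+1},\qquad f_2=-\sum_{j\geq0}\frac{(2j-3)!!\,(2j+1)!!}{2^jj!}\,x^j .
\]
For a general $c$ the $j$-th terms of both sums are multiplied by $c^{2j}$. For $c=1/2$ we get $f_1(x)=x\,\mathcal I_0(1/x)$ and $f_2(x)=\mathcal I_1(1/x)$, so the series~\eqref{eq:basis} coincide with the series~\eqref{eq:bgw}. This proves Proposition~\ref{prop:pole} and Theorem~\ref{thm:main}.

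\subsection{Proof of Corollary~\ref{cor:theta}}
We have $\langle X_{ij}X_{kl}\rangle=2\delta_{il}\delta_{jk}/(\lambda_i+\lambda_j)$. By Wick's formula, $\log Z_V$ is a sum over connected ribbon graphs with faces colored by $1,\dots,N$, in which a vertex of valency $k$ has weight $kv_k$, see~\cite[Section 3]{Kon}. For $V=\artanh(\xi/2)$ this weight is $2^{-k}$ for odd $k$ and zero for even $k$. We distribute the powers of two over the half-edges, so that an edge gets the weight $1/\big(2(\lambda_{e'}+\lambda_{e''})\big)$ and the vertices get the weight $1$.

On the other hand, $\log Z_V$ is given by Theorem~\ref{thm:cgg} with $t_d=(2d-1)!!\sum_i\lambda_i^{-2d-1}$. Fix $n$, and let $\Lambda$ have the eigenvalues $\lambda_1,\dots,\lambda_n$ with multiplicities $m_1,\dots,m_n$. The terms of degree $-(2g-2+n)$ in $\Lambda$ in the two expressions are polynomials in the multiplicities. Their coefficients of $m_1\cdots m_n$ are the two sides of Equation~\eqref{eq:theta}.

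\begin{remark}
For $(g,n)=(2,1)$ there are three graphs, with valencies $(3,1,1,1)$, $(3,3)$, and $(5,1)$. Their automorphism groups have orders $3$, $6$, and $1$. The right hand side of Equation~\eqref{eq:theta} is $\frac18\big(\frac13+\frac16+1\big)(2\lambda_1)^{-3}$, in agreement with $\int_{\overline{\mathcal M}_{2,1}}\Theta_{2,1}\psi_1=\frac3{128}$. In general, Euler's formula shows that all graphs in Equation~\eqref{eq:theta} have genus less than $g$. So this is an identity between intersection numbers on different moduli spaces, and it does not describe a cycle that represents $\Theta_{g,n}$.
\end{remark}

\section{The second set of times}\label{sec:second}

In this section we prove Theorem~\ref{thm:second}. Put $S_{2j+1}\coloneqq(\sqrt{-1}/\sqrt2)^{2j+1}s_j/(2j+1)$. This is a rescaling that preserves KdV tau-functions, and it turns Equation~\eqref{eq:s} into
\[
V(\xi)=\sqrt2\sum_{k\text{ odd}}S_k\xi^k .
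\]

\subsection{Necessity}
The linear term of the potential can be absorbed into the shift $X\mapsto X+v_1\Lambda^{-1}$. Hence on the axis $v_3=v_5=\dots=0$ we have
\begin{equation}\label{eq:axis}
\log Z_V=\frac{p_1v_1^2}2,\qquad\frac{\partial\log Z_V}{\partial v_k}=\big\langle\tr(X+v_1\Lambda^{-1})^k\big\rangle=p_kv_1^k+\text{lower powers of }v_1 .
\end{equation}
These are identities between polynomials in $p_1,p_3,\dots$, so they hold for all complex values of the $T_k$.

Assume that $Z_V$ is a KdV tau-function of $S_1,S_3,\dots$. By the first identity, $u=2\partial_{S_1}^2\log Z_V$ is constant on the $S_1$-axis. The equations $\partial_{S_k}u=\partial_{S_1}H_k[u]$ then imply that $\partial_{S_k}u$ vanishes on this axis. By the second identity, $p_k=0$ for all odd $k\geq3$.

\subsection{Sufficiency}
Let $p_1=p$ and $p_3=p_5=\dots=0$. For odd $k_1,\dots,k_m$ with sum $2e$, the joint cumulant of $\tr X^{k_1},\dots,\tr X^{k_m}$ is a homogeneous polynomial of degree $e$ in $p_1,p_3,\dots$, and we need its coefficient of $p_1^e$. For $\Lambda=1$ all $p_k$ are equal to $N$, so this is the coefficient of $N^e$ in the same cumulant for the Gaussian unitary ensemble. It counts the gluings of $m$ labeled vertices into a connected ribbon graph with $e$ edges and $e$ faces. By Euler's formula such a graph is planar and has $m=2$. The number of planar gluings of two vertices of odd valencies $k$ and $l$ was found by Tutte~\cite{Tut}; it equals
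\[
\frac{2b_kb_l}{k+l},\qquad b_k\coloneqq k\binom{k-1}{(k-1)/2}.
\]
Therefore
\[
\log Z_V=\sum_{k,l\text{ odd}}\frac{2b_kb_l}{k+l}\,p^{(k+l)/2}S_kS_l,\qquad\frac{\partial\log Z_V}{\partial p}=\bigg(\sum_{k\text{ odd}}b_k\,p^{(k-1)/2}S_k\bigg)^2 .
\]

Let $w(z)\coloneqq z(1-4p/z^2)^{1/2}$, and substitute $S_k=\frac1k\sum_iz_i^{-k}$. The last expression becomes $\big(\sum_iw(z_i)^{-1}\big)^2$. Since $\partial_pw=-2/w$, this is also the logarithmic derivative with respect to $p$ of
\[
\prod_i\Big(\frac{z_i}{w(z_i)}\Big)^{1/2}\prod_{i<j}\frac{w(z_i)-w(z_j)}{z_i-z_j}.
\]
Both this product and $Z_V$ are equal to $1$ at $p=0$, so they coincide. The product is the right hand side of Equation~\eqref{eq:tau} with $\varphi_k=(z/w)^{1/2}w^{k-1}$. Hence $Z_V$ is a KdV tau-function, namely the one of the constant solution $u=4p$. This completes the proof of Theorem~\ref{thm:second}.

\end{document}
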